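\documentclass{amsart}
\title{The degrees of generators in the motivic hit problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Ann}{\operatorname{Ann}}

\begin{document}

\begin{abstract}
For every $n$, we determine the degrees in which the mod $2$ motivic cohomology of $B(\mathbb{Z}/2)^n$ has generators over the motivic Steenrod algebra. In particular, the motivic Peterson conjecture is true if and only if $n\leq 8$.
\end{abstract}

\maketitle

\section{Introduction}\label{section:1}

Let $V_n=(\mathbb{Z}/2)^n$, $n\geq 1$, and let $P_n=H^*(BV_n;\mathbb{Z}/2)$ be the polynomial algebra on $n$ classes of degree one. The hit problem concerns the space $QP_n^d$ of indecomposables of degree $d$ of $P_n$, regarded as a module over the mod $2$ Steenrod algebra. We write $\alpha(d)$ for the sum of the binary digits of $d$, and $\beta(d)$ for the least number of integers of the form $2^i-1$ whose sum is $d$. The conditions $\beta(d)>n$ and $\alpha(d+n)>n$ are equivalent; see \cite[Proposition 2.1]{kameko}. The following theorem was conjectured by Peterson.

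\begin{theorem}[Wood \cite{wood}]\label{theorem:wood}
If $\beta(d)>n$, then $QP_n^d=0$.
\end{theorem}

The converse is elementary, so the degrees of the generators of $P_n$ are known exactly. In this paper we obtain the corresponding result in motivic cohomology.

We work over the complex numbers. The mod $2$ motivic cohomology of $BV_n$ is
\[
M_n=\mathbb{Z}/2[\tau,x_1,\dots,x_n,y_1,\dots,y_n]/(x_1^2+\tau y_1,\dots,x_n^2+\tau y_n),
\]
where $\tau$, $x_l$, $y_l$ have bidegrees $(0,1)$, $(1,1)$, $(2,1)$. It is a module over the motivic Steenrod algebra, which is generated by $\tau$, the Bockstein $Q_0$ and the reduced powers $\wp^1,\wp^2,\dots$; see \cite{voevodsky}. Following Kameko \cite{kameko}, we denote by $QM_n^{d,*}$ the part of
\[
M_n\Big/\Big(\tau M_n+Q_0M_n+\sum_{i>0}\wp^iM_n\Big)
\]
whose first degree is $d$. It is non-zero when $\beta(d)\leq n$ \cite[Section 1]{kameko}. The motivic Peterson conjecture is the converse.

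\begin{conjecture}\label{conjecture}
If $\beta(d)>n$, then $QM_n^{d,*}=0$.
\end{conjecture}

Let us call $d$ \emph{exceptional} for $n$ if $\beta(d)>n$ and $QM_n^{d,*}\neq0$. Kameko \cite{kameko} discovered that exceptional degrees exist. For $1\leq k<n$, he found an indecomposable monomial $z_k\in M_n$ of degree
\[
d(n,k)=(n-1)(2^{k+1}-2)+k,
\]
and he showed that $d(n,n-3)$ is exceptional if $\alpha(n-2)\geq3$. His first example is $n=9$, $d=1014$. Recently, Ph\'uc \cite{phuc} studied the linear relations among the permutations of $z_k$. He also showed that, for $n=2^t+1$ and $3\leq c<n$, the degree $d(n,n-c)$ is exceptional if and only if $t\geq c+\alpha(c-3)$. These results give finitely many exceptional degrees for each $n$, and neither paper proves a vanishing theorem to take the place of Conjecture~\ref{conjecture}.

Our main theorem determines all the exceptional degrees.

\begin{theorem}\label{theorem:main}
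Suppose that $\beta(d)>n$. Then the following are equivalent.
\begin{enumerate}
\item $QM_n^{d,*}\neq0$.
\item There is an integer $j\geq0$ such that $\alpha(d+n+j)>n$ and
\[
\alpha(d+n+j+1)+2^{\alpha(d+n+j)-n+j+2}\leq n.
\]
\item There are integers $0\leq k<m\leq n$ and $i_{m+1},\dots,i_n\geq0$ such that
\[
d=d(m,k)+(2^{i_{m+1}}-1)+\cdots+(2^{i_n}-1).
\]
\end{enumerate}
\end{theorem}

In (2), only the integers $j$ with $2^{j+3}<n$ have to be tested. As a first consequence, we obtain the best possible substitute for Wood's inequality $\alpha(d+n)\leq n$.

\begin{corollary}\label{corollary:bound}
Conjecture~\ref{conjecture} holds for all $d$ if and only if $n\leq8$. If $n\geq9$ and $QM_n^{d,*}\neq0$, then
\[
\alpha(d+n)\leq n-2+\lfloor\log_2(n-1)\rfloor,
\]
and this bound is attained for every $n\geq 9$.
\end{corollary}

\begin{corollary}\label{corollary:count}
For $9\leq n\leq16$, the degree $d$ is exceptional if and only if
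\[
\alpha(d+n)=n+1\quad\text{and}\quad d+n\equiv-1\pmod{2^{10}}.
\]
In particular, $1014$ is the only exceptional degree for $n=9$. For every fixed $n\geq9$, the number of exceptional degrees $d\leq X$ is asymptotic to $(\log_2X)^{n-9}/(n-9)!$ as $X\to\infty$.
\end{corollary}

We split Theorem~\ref{theorem:main} into three propositions.

\begin{proposition}\label{proposition:arithmetic}
Condition {\rm(2)} implies condition {\rm(3)}.
\end{proposition}

\begin{proposition}\label{proposition:existence}
Condition {\rm(3)} implies condition {\rm(1)}.
\end{proposition}

\begin{proposition}\label{proposition:vanishing}
If $\beta(d)>n$, then condition {\rm(1)} implies condition {\rm(2)}.
\end{proposition}

The generators in Proposition~\ref{proposition:existence} are Kameko's monomials in $m$ variables, multiplied by one-variable generators in the other variables. The main work is the vanishing statement, Proposition~\ref{proposition:vanishing}. Its proof starts from Wood's use of the conjugate Steenrod operations \cite{wood}. It passes through conditions on products $uv^{2^k}$ modelled on the theorem of Silverman \cite{silverman} that such a product is hit in $P_n$ when $\deg u<(2^k-1)\beta(\deg v)$. We do not use that theorem itself. Instead, we combine the conjugate operations with the relations that the Milnor operations impose on Dickson invariants and Moore determinants.

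Section~\ref{section:2} contains the arithmetic: the proof of Proposition~\ref{proposition:arithmetic} and the deduction of the corollaries. Section~\ref{section:3} deals with the polynomial algebra. In Section~\ref{section:4}, we dualize the motivic hit problem and prove Proposition~\ref{proposition:existence}. Proposition~\ref{proposition:vanishing} is proved in Section~\ref{section:5}.

\section{Proof of Proposition~\ref{proposition:arithmetic}}\label{section:2}

For a positive integer $F$, let $2^{\nu(F)}$ be the largest power of $2$ dividing $F$. The last $\nu(F)$ binary digits of $F-1$ are equal to $1$. Hence
\begin{align}
\alpha(F-1)&=\alpha(F)-1+\nu(F),\label{eq:nu}\\
\alpha(F-1-j)&=\alpha(F-1)-\alpha(j)\qquad\text{for }0\leq j<2^{\nu(F)}.\label{eq:subtract}
\end{align}
We shall also use the subadditivity of $\alpha$ and the inequality $F\geq2^{\alpha(F-1)}$.

Suppose that $j$ satisfies condition (2), and put
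\[
F=d+n+j+1,\qquad t=\alpha(F-1)-n+j+2.
\]
Then, using \eqref{eq:nu} for the last inequality, we have
\begin{equation}\label{eq:t}
t\geq j+3,\qquad 1\leq\alpha(F)\leq n-2^t,\qquad \nu(F)\geq t+2^t-j-1.
\end{equation}

\begin{proof}[Proof of Proposition~\ref{proposition:arithmetic}]
Let $m=2^t+1$ and $k=2^t-j-2$. By \eqref{eq:t}, we have $0<k<m\leq n$ and $\nu(F)\geq t+k+1$. So \eqref{eq:subtract} gives
\[
\alpha(F-2^{t+k+1})=\alpha(F-1)-(t+k+1)=n-m.
\]
Write $F-2^{t+k+1}=2^{i_{m+1}}+\cdots+2^{i_n}$. Since $d(m,k)+m=2^{t+k+1}-j-1$, we obtain
\[
d=F-j-1-n=d(m,k)+(2^{i_{m+1}}-1)+\cdots+(2^{i_n}-1).\qedhere
\]
\end{proof}

Next, we deduce the corollaries from Theorem~\ref{theorem:main}, with the same notation.

\begin{proof}[Proof of Corollary~\ref{corollary:bound}]
Let $d$ be exceptional. By \eqref{eq:t}, we have $n\geq2^t+1\geq9$ and $j<\nu(F)$. By \eqref{eq:subtract},
\[
\alpha(d+n)\leq\alpha(F-1)\leq n-2+t\leq n-2+\lfloor\log_2(n-1)\rfloor.
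\]
Conversely, let $n\geq9$ and $t=\lfloor\log_2(n-1)\rfloor$. Define $d$ by $d+n=2^{n-2+t}-1$. Then $\alpha(d+n)=n-2+t>n$, and condition (2) holds with $j=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary:count}]
If $t=3$, then $j=0$. Condition (2) with these values says that $\alpha(d+n)=n+1$ and $\alpha(F)\leq n-8$. By \eqref{eq:nu}, the second requirement may be replaced by $\nu(F)\geq10$. For $n\leq16$, no other value of $t$ is possible, and this proves the first assertion.

For any $n\geq9$ and $L\geq10$, the case $t=3$ gives $\binom{L-10}{n-9}$ degrees with $d+n<2^L$. There are finitely many pairs $(j,t)$ with $t\geq4$. For each of them, $\nu(F)\leq\alpha(F-1)\leq n+t$ is bounded and $\alpha(F)\leq n-16$. So these pairs give $O(L^{n-17})$ degrees with $d+n<2^L$.
\end{proof}

\section{The polynomial algebra}\label{section:3}

Let $Y_n=\mathbb{Z}/2[y_1,\dots,y_n]$ and $[n]=\{1,\dots,n\}$. From now on, $\deg$ denotes the ordinary degree of a polynomial, so that $\deg y_l=1$ and $\deg0=-\infty$. For $A\subset[n]$, let $y_A=\prod_{l\in A}y_l$, and let $W_A$ be the vector space spanned by the $y_l$ with $l\in A$. We use the Moore determinant and the Dickson polynomial
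\[
\delta_A=\det\big(y_l^{2^i}\big)_{0\leq i<|A|,\ l\in A},\qquad
f_A(X)=\prod_{w\in W_A}(X+w)=\sum_{i=0}^{|A|}c_{A,i}X^{2^i}.
\]
Here $\delta_\emptyset=1$ and $c_{A,|A|}=1$, and $c_{A,i}$ involves only the variables indexed by $A$.

Let $J_s\subset Y_n$ be the ideal generated by the $\delta_A$ with $|A|=s+1$. Thus $J_{-1}=Y_n$, and $J_s=0$ for $s\geq n$. For a power $q$ of $2$, let $J_s^{[q]}$ be the ideal generated by the $q$-th powers of the elements of $J_s$. Expansion of a determinant along its first row gives
\begin{equation}\label{eq:moore}
J_{s+1}\subset J_s^{[2]}.
\end{equation}

A \emph{linear substitution} is a ring homomorphism which sends each variable to a linear combination of variables. The following lemma is known; see, for example, \cite{langer}. We include a proof.

\begin{lemma}\label{lemma:moore}
Let $s\geq0$ and $p\in Y_n\setminus J_s$. Then there is a linear substitution $\rho\colon Y_n\to Y_s$ such that $\rho(p)\neq0$.
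\end{lemma}

\begin{proof}
After decreasing $s$, we may assume that $p\in J_{s-1}$, say $p=\sum_{|A|=s}\delta_Ap_A$. For $|A|=s$ and $l\notin A$, the sum
\[
\sum_{l'\in A\cup\{l\}}\delta_{(A\cup\{l\})\setminus\{l'\}}\,y_{l'}^{2^i}
\]
is $0$ if $i<s$ and $\delta_{A\cup\{l\}}$ if $i=s$. Putting $A_l=A\cap[l]$, we deduce that
\[
\delta_Af_{A_l}(y_l)\equiv\sum_{l'\in A,\ l'>l}\delta_{(A\cup\{l\})\setminus\{l'\}}\,f_{A_l}(y_{l'})\pmod{J_s}.
\]
Each index set on the right has a smaller sum of elements than $A$. We go through the sets $A$ in decreasing order of their sums and divide $p_A$ by the monic polynomials $f_{A_l}(y_l)$. We obtain an expression $p\equiv\sum\delta_Ap_A\pmod{J_s}$ in which $p_A$ has degree less than $2^{|A_l|}$ in $y_l$ for each $l\notin A$.

Among the sets with $p_A\neq0$, choose $A$ with the largest sum. Let $\rho$ fix $y_l$ for $l\in A$, and let it send $y_l$ to an element of $W_{A_l}$ for $l\notin A$. Its image is a copy of $Y_s$. By the bound on the degrees, we can choose $\rho$ with $\rho(p_A)\neq0$.

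The Moore determinant of linearly dependent elements is zero. Hence $\rho(J_s)=0$. For the same reason, if $|A'|=s$ and $\rho(\delta_{A'})\neq0$, then $|A'\cap[l]|\leq|A\cap[l]|$ for all $l$. In that case, either $A'=A$ or $A'$ has a larger sum than $A$. Therefore $\rho(p)=\delta_A\rho(p_A)\neq0$.
\end{proof}

Let $p\mapsto\hat p$ be the ring homomorphism from $Y_n$ to $\mathbb{Z}/2[[y_1,\dots,y_n]]$ which sends each variable $y$ to
\[
\hat y=y+y^2+y^4+\cdots.
\]
This is the conjugate of the total Steenrod square, and it commutes with linear substitutions. From $\hat y^2=\hat y+y$, we see by induction on $e\geq0$ that there are polynomials $\xi_e$, $\eta_e$ in one variable such that
\begin{equation}\label{eq:hat}
\hat y^e=\xi_e(y)+\eta_e(y)\hat y,\qquad 2\deg\xi_e\leq e,\quad 2\deg\eta_e\leq e-1.
\end{equation}
Indeed, we may take $\xi_0=1$, $\eta_0=0$, $\xi_{e+1}=y\eta_e$ and $\eta_{e+1}=\xi_e+\eta_e$.

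\begin{lemma}\label{lemma:digits}
Let $B\subset[n]$ and $s\geq0$. Suppose that the component of degree $g$ of $\hat y_B$ is not in $J_s$. Then there is an integer $H\geq0$ such that
\[
\alpha(H)\leq s,\qquad 2g-|B|+\alpha(H)\leq H\leq2g.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lemma:moore}, there is a monomial $w\in Y_s$ of degree $|B|$ such that $\hat w$ has a non-zero component of degree $g$. We may assume that $w=y_1^{e_1}\cdots y_{s'}^{e_{s'}}$, where $0\leq s'\leq s$ and all $e_l\geq1$. Then $g=g_1+\cdots+g_{s'}$, where $y^{g_l}$ occurs in $\hat y^{e_l}$. Since $g_l\geq e_l>\deg\xi_{e_l}$, the term $y^{g_l}$ occurs in $\eta_{e_l}(y)\hat y$. So there is $i_l\geq0$ with
\[
0\leq2g_l-2^{i_l+1}\leq e_l-1.
\]
Let $H=\sum_l2^{i_l+1}$. Then $\alpha(H)\leq s'$ and $0\leq2g-H\leq|B|-s'$.
\end{proof}

\begin{lemma}\label{lemma:expansion}
Let $u\in Y_n$ be a monomial and $q=2^k$, $k\geq0$. Then there are polynomials $u_B\in Y_n$, not necessarily homogeneous, such that
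\[
\hat u=\sum_{B\subset[n]}u_B\,\hat y_B^{\,q},\qquad 2\deg u_B\leq\deg u-n+q(n-|B|).
\]
\end{lemma}

\begin{proof}
Substituting $\hat y=\sum_{i<k}y^{2^i}+\hat y^q$ in the right-hand side of \eqref{eq:hat}, we get
\[
\hat y^e=\xi'_e(y)+\eta_e(y)\hat y^q,\qquad 2\deg\xi'_e\leq e-1+q,\quad 2\deg\eta_e\leq e-1.
\]
We multiply these expressions over the $n$ variables.
\end{proof}

\section{The motivic hit problem}\label{section:4}

As in \cite[Section 4]{kameko}, we pass to
\[
N_n=M_n/(\tau)=\Lambda(x_1,\dots,x_n)\otimes Y_n.
\]
We write $x_I=\prod_{l\in I}x_l$. On $N_n$, the total reduced power $\wp=\sum_{i\geq0}\wp^i$ is the ring homomorphism given by $\wp(x_l)=x_l$ and $\wp(y_l)=y_l+y_l^2$. The Bockstein is the first of the Milnor operations
\[
Q_i=\sum_{l=1}^ny_l^{2^i}\frac{\partial}{\partial x_l}\qquad(i\geq0).
\]
These are commuting $Y_n$-linear derivations of square zero. Evaluation on the generators shows that
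\begin{equation}\label{eq:commute}
\wp Q_i=(Q_i+Q_{i+1})\wp.
\end{equation}

We say that a linear form $\phi\colon N_n\to\mathbb{Z}/2$ has \emph{type $(a,b)$} if it vanishes on all monomials $x_Iw$, $w\in Y_n$, other than those with $|I|=a$ and $\deg w=b$. We say that it is \emph{invariant} if $\phi Q_0=0$ and $\phi\wp=\phi$. For a form of type $(a,b)$, the second condition means that $\phi\wp^i=0$ for all $i>0$. Thus $QM_n^{d,*}\neq0$ if and only if there is a non-zero invariant form of some type $(a,b)$ with $a+2b=d$. We call $a+2b$ the degree of the form.

The first part of the next proof is a short proof of \cite[Proposition 1.4]{kameko}.

\begin{proof}[Proof of Proposition~\ref{proposition:existence}]
Let $\gamma$ be the form on $N_m$ which takes the coefficient of $(y_1\cdots y_m)^{2^k-1}$. Clearly $\gamma Q_k=0$. Since $\binom{e}{2^k-1-e}$ is even for $0\leq e<2^k-1$, we also have $\gamma\wp=\gamma$. Let $\phi=\gamma Q_0\cdots Q_{k-1}$. Then $\phi Q_0=0$, and \eqref{eq:commute} gives
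\[
\phi=\gamma\wp Q_0\cdots Q_{k-1}=\gamma(Q_0+Q_1)\cdots(Q_{k-1}+Q_k)\wp=\phi\wp.
\]
Here we used that every term of the product except $Q_0\cdots Q_{k-1}$ contains $Q_k$ or a repeated factor. Since $Q_0\cdots Q_{k-1}(x_1\cdots x_k)=\delta_{[k]}$, the form $\phi$ takes the value $1$ on Kameko's monomial
\[
z_k=\prod_{l=1}^kx_ly_l^{2^k-1-2^{k-l}}\prod_{l=k+1}^my_l^{2^k-1}.
\]
So $\phi$ is a non-zero invariant form of degree $d(m,k)$.

On $N_1$, there is a non-zero invariant form of degree $2^i-1$ for every $i\geq0$. It is the coefficient of $x_1y_1^{2^{i-1}-1}$ if $i\geq1$, and the coefficient of $1$ if $i=0$. Since $\wp$ is multiplicative and $Q_0$ is a derivation, a tensor product of invariant forms is invariant. Applying this to $N_n=N_m\otimes N_1^{\otimes(n-m)}$, we obtain a non-zero invariant form of degree $d$.
\end{proof}

For $z,z'\in N_n$, we write $z\sim z'$ if $z+z'$ lies in the $Y_n$-submodule $\sum_{i\geq0}Q_i(N_n)$. By \eqref{eq:commute}, we have $Q_{i+1}=\wp^{2^i}Q_i+Q_i\wp^{2^i}$. Hence $z\sim z'$ implies $\phi(z)=\phi(z')$ for every invariant form $\phi$ of type $(a,b)$. For $I\subset[n]$ and $l\in[n]$, we have
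\begin{equation}\label{eq:dickson}
x_If_I(y_l)\sim0.
\end{equation}
Indeed, $f_I(y_l)=0$ if $l\in I$. Therefore $x_If_I(y_l)=\sum_ic_{I,i}Q_i(x_Ix_l)$ if $l\notin I$.

\begin{lemma}\label{lemma:reduce}
Let $I$ be a proper subset of $K\subset[n]$, let $w$ be a monomial in the $y_l$ with $l\in K$, and let $q=2^k$. Then
\[
x_Iw\sim\sum x_{I'}uv^q,
\]
where, in each term, $I'\subset K$, $|I'|=|I|$, and $u$, $v$ are monomials in the same variables with $\deg u\leq(|K|-1)(q-1)$.
\end{lemma}

\begin{proof}
The case $q=1$ is trivial. For $q=2$, write $w=y_Av^2$ with $A\subset K$. We need only consider $A=K$. Choose $l\in K\setminus I$. Applying $Q_0$ to $x_Ix_ly_{K\setminus\{l\}}v^2$, we get
\[
x_Iy_Kv^2\sim\sum_{l'\in I}x_{(I\cup\{l\})\setminus\{l'\}}\,y_{K\setminus\{l,l'\}}\,(y_{l'}v)^2.
\]
In general, let $\Phi$ be the additive map defined by $\Phi(x_Ip)=x_Ip^2$ for all $I$ and all $p\in Y_n$. It preserves $\sim$, because $\Phi Q_i=Q_{i+1}\Phi$. By the case $q=2$, the element $x_Iw$ is equivalent to a sum of terms $u\,\Phi(x_{I'}v)$ with $\deg u\leq|K|-1$. Applying the assertion for $q$ to $x_{I'}v$, we obtain the assertion for $2q$.
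\end{proof}

In the rest of this section, $\phi$ is an invariant form of type $(a,b)$, and $\Ann(\phi)$ is the ideal of all $p\in Y_n$ with $\phi(pN_n)=0$.

\begin{lemma}\label{lemma:rank}
Let $0\leq k\leq a$ and $h\geq0$. Suppose that $\phi(x_Ic_{I,i}^{2^h}Y_n)=0$ whenever $|I|=a$ and $0\leq i<k$. Then
\[
J_{a+h-k}^{[2^k]}\subset\Ann(\phi).
\]
In particular, we always have $J_a\subset\Ann(\phi)$.
\end{lemma}

\begin{proof}
Fix $I$ with $|I|=a$, and let $\mathfrak{a}$ be the ideal of all $p$ with $\phi(x_IpY_n)=0$. By \eqref{eq:dickson}, it contains $f_I(y_l)^{2^h}$. So, for every $l$,
\[
y_l^{2^{a+h}}\equiv\sum_{i=k}^{a-1}c_{I,i}^{2^h}\,y_l^{2^{i+h}}\pmod{\mathfrak{a}}.
\]
If $|A|=a-k+1$, then $\delta_A^{2^{k+h}}=\det(y_l^{2^{i+h}})_{k\leq i\leq a,\ l\in A}$. Modulo $\mathfrak{a}$, the last row of this matrix is a combination of the others. Hence $J_{a-k}^{[2^{k+h}]}\subset\mathfrak{a}$. By \eqref{eq:moore}, applied $h$ times, $J_{a+h-k}^{[2^k]}\subset\mathfrak{a}$. This holds for every $I$, which proves the first assertion. The second is the case $k=h=0$.
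\end{proof}

The following proposition is the version of Wood's argument that we need.

\begin{proposition}\label{proposition:conjugate}
Let $q=2^k$ and $s\geq0$, and suppose that $J_s^{[q]}\subset\Ann(\phi)$. Let $u,v\in Y_n$ be monomials with $\phi(x_Iuv^{2q})\neq0$. Then there are monomials $u_1,v_1\in Y_n$ with $\phi(x_Iu_1v_1^q)\neq0$, and an integer $H\geq0$ with $\alpha(H)\leq s$, such that
\[
b+n-q(n-\alpha(H))\leq qH\leq b+\deg u-2\deg u_1.
\]
\end{proposition}

\begin{proof}
We extend $\phi$ and $\wp$ to power series in $y_1,\dots,y_n$. We have $\wp(\hat u)=u$, and $\wp(v)$ is the sum of $v^2$ and terms of lower degree. Since $b=\deg u+2q\deg v$, it follows that
\[
\phi(x_I\hat uv^q)=\phi(x_Iu\,\wp(v)^q)=\phi(x_Iuv^{2q})\neq0.
\]
We expand $\hat u$ by Lemma~\ref{lemma:expansion}. There are a set $B$, a monomial $u_1$ occurring in $u_B$, and a homogeneous component $p$ of $\hat y_B$, say of degree $g$, such that
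\[
\phi(x_Iu_1p^qv^q)\neq0.
\]
So we may take for $v_1$ one of the monomials of $pv$. Moreover, $b=\deg u_1+qg+q\deg v$. Eliminating $\deg v$ and using the bound in Lemma~\ref{lemma:expansion}, we get
\[
2qg=b+\deg u-2\deg u_1\geq b+n-q(n-|B|).
\]
Since $p^q\notin\Ann(\phi)$, we have $p\notin J_s$. The integer $H$ given by Lemma~\ref{lemma:digits} satisfies $2qg-q|B|+q\alpha(H)\leq qH\leq2qg$, and the result follows.
\end{proof}

\section{Proof of Proposition~\ref{proposition:vanishing}}\label{section:5}

In Propositions~\ref{proposition:nilpotent} and \ref{proposition:inequality}, $\phi$ is a non-zero invariant form of type $(a,b)$, and $r$ is an integer such that
\[
r\geq1,\qquad 2r\leq n-a.
\]
We put $h=2r-2$. For $k\geq0$, we consider the following condition.
\begin{itemize}
\item[$(S_k)$] $\phi(x_Iuv^{2^k})=0$ for all $I$ and all monomials $u,v\in Y_n$ such that $\deg u<(n-r)(2^k-1)$.
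\end{itemize}
Condition $(S_0)$ is vacuous. We first show that these conditions enlarge $\Ann(\phi)$. Then we use the larger annihilator in Proposition~\ref{proposition:conjugate} to obtain the next condition.

\begin{proposition}\label{proposition:nilpotent}
Suppose that $(S_0),\dots,(S_k)$ hold. Then $k\leq a$ and
\[
J_{a+h-k}^{[2^k]}\subset\Ann(\phi).
\]
\end{proposition}

\begin{proof}
Fix $I$ with $|I|=a$ and an integer $i$ with $0\leq i<k$ and $i\leq a$. Put $q=2^{i+1}$, and choose $K$ with $I\subset K\subset[n]$ and $|K|=a+1$. For a monomial $w=y_1^{e_1}\cdots y_n^{e_n}$, let $\bar e_l\in\{0,\dots,q-1\}$ be the residue of $e_l$ modulo $q$, and let
\[
\varepsilon(w)=\sum_{l\notin K}(q-1-\bar e_l)\geq0.
\]
We prove by induction on $L\geq0$ that
\begin{equation}\label{eq:defect}
\phi(x_Ic_{I,i}^Lw)=0\qquad\text{if}\quad\varepsilon(w)+Lq/4>(r-1)(q-1).
\end{equation}

Let $L=0$. We apply Lemma~\ref{lemma:reduce} to the factor of $x_Iw$ formed by the variables indexed by $K$. It shows that $x_Iw$ is equivalent to a sum of terms $x_{I'}uv^q$ with
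\[
\deg u\leq a(q-1)+\sum_{l\notin K}\bar e_l=(n-1)(q-1)-\varepsilon(w)<(n-r)(q-1).
\]
By $(S_{i+1})$, the form $\phi$ vanishes on these terms.

Let $L\geq1$. Multiplication by variables indexed by $I$ does not change $\varepsilon$. So, by the case $L=0$, we may assume that $\varepsilon(w)\leq(r-1)(q-1)$. Then $\bar e_l\geq q/2$ for some $l\notin K$, since otherwise
\[
\varepsilon(w)\geq(n-a-1)q/2\geq(2r-1)q/2>(r-1)(q-1).
\]
By \eqref{eq:dickson}, we have
\[
x_Ic_{I,i}\,w\sim\sum_{0\leq i'\leq a,\ i'\neq i}x_Ic_{I,i'}\,w_{i'},\qquad w_{i'}=w\,y_l^{2^{i'}-2^i}.
\]
If $i'<i$, then $\varepsilon(w_{i'})=\varepsilon(w)+q/2-2^{i'}$. If $i'>i$, then $\varepsilon(w_{i'})=\varepsilon(w)+q/2$. Thus every monomial $w'$ of $c_{I,i'}w_{i'}$ satisfies $\varepsilon(w')\geq\varepsilon(w)+q/4$. We multiply the relation by $c_{I,i}^{L-1}$ and apply the induction hypothesis. This proves \eqref{eq:defect}.

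Now $2^hq/4=4^{r-2}q>(r-1)(q-1)$ for every $r\geq1$. Hence \eqref{eq:defect} gives
\[
\phi(x_Ic_{I,i}^{2^h}Y_n)=0.
\]
If $k>a$, we could take $i=a$, and $c_{I,a}=1$ would give $\phi=0$. So $k\leq a$, and Lemma~\ref{lemma:rank} completes the proof.
\end{proof}

\begin{proposition}\label{proposition:inequality}
Let $E=b+n-r$, and suppose that $\alpha(E)\leq a$. Then
\[
\alpha(E)+2^{\alpha(E-1)-a-h}\leq n.
\]
\end{proposition}

\begin{proof}
Note that $E>0$. Put $t=\alpha(E-1)-a-h$, and assume to the contrary that
\begin{equation}\label{eq:contrary}
\alpha(E)+2^t>n.
\end{equation}
Then $2^t>n-a\geq2r$; in particular, $t>0$. Let $k_0=a+h+1-\alpha(E)\geq1$. By \eqref{eq:nu}, we have $\nu(E)=k_0+t$.

Suppose that $0\leq k\leq k_0$ and that $(S_0),\dots,(S_k)$ hold. Put $q=2^k$, and let $u,v$ be monomials with $\phi(x_Iuv^{2q})\neq0$. By Proposition~\ref{proposition:nilpotent}, we can apply Proposition~\ref{proposition:conjugate} with $s=a+h-k$. By $(S_k)$, the resulting monomial $u_1$ has degree at least $(n-r)(q-1)$. So we obtain an integer $H\geq0$ such that $\alpha(H)\leq a+h-k$ and
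\begin{equation}\label{eq:window}
E+r-q(n-\alpha(H))\leq qH\leq E+\deg u-(n-r)(2q-1).
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
qH\geq E.
\end{equation}
Otherwise, $G=E/q-H$ is a positive integer. Since $r\geq1$, the first inequality of \eqref{eq:window} gives $G+\alpha(H)\leq n-1$. On the other hand, put $e=a+h-k-\alpha(H)\geq0$. Since $\alpha(E/q-1)=\alpha(E-1)-k=a+h+t-k$, we have
\[
\alpha(G-1)\geq\alpha(E/q-1)-\alpha(H)=t+e.
\]
Hence $G\geq2^{t+e}\geq2^t+e$, and
\[
n-1\geq G+\alpha(H)\geq2^t+a+h-k\geq2^t+\alpha(E)-1.
\]
This contradicts \eqref{eq:contrary}, and the claim is proved.

By \eqref{eq:window} and \eqref{eq:claim}, we have $\deg u\geq(n-r)(2q-1)$. In other words, $(S_{k+1})$ holds. By induction, $(S_0),\dots,(S_{k_0})$ all hold.

Finally, take $k=k_0$ and $q=2^{k_0}$. Since $\phi\neq0$ and $a<n$, Lemma~\ref{lemma:reduce} with $K=[n]$ provides $I$, $u$, $v$ such that $\phi(x_Iuv^{2q})\neq0$ and $\deg u\leq(n-1)(2q-1)$. For the corresponding $H$, the inequalities \eqref{eq:window} and \eqref{eq:claim} give
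\[
0\leq H-E/q\leq(r-1)(2q-1)/q<2r<2^t.
\]
Since $2^t$ divides $E/q$, it follows that $\alpha(H)\geq\alpha(E)$. But $\alpha(H)\leq a+h-k_0=\alpha(E)-1$. This contradiction shows that \eqref{eq:contrary} is false.
\end{proof}

It remains to choose $r$.

\begin{proof}[Proof of Proposition~\ref{proposition:vanishing}]
We have $\alpha(d+n)>n$. Let $\phi$ be a non-zero invariant form of type $(a,b)$, where $a+2b=d$. There are $I$ and monomials $u,v$ such that $\phi(x_Iuv^2)\neq0$ and $\deg u\leq\max\{a,n-1\}$. This is clear if $a=n$, and it follows from Lemma~\ref{lemma:reduce} if $a<n$. By Lemma~\ref{lemma:rank}, we can apply Proposition~\ref{proposition:conjugate} with $q=1$ and $s=a$. We obtain $H$ such that
\[
\alpha(H)\leq a,\qquad b+\alpha(H)\leq H\leq b+\max\{a,n-1\}.
\]
If $H<a+b$, then $\alpha(a+b)\leq\alpha(H)+(a+b-H)\leq a$. So, in any case, there is an integer $E$ such that
\[
\alpha(E)\leq a,\qquad a+b\leq E\leq b+\max\{a,n-1\}.
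\]
Take the least such $E$, and put $r=b+n-E$. Then $0\leq r\leq n-a$ and
\[
d+n=2E+2r-(n-a).
\]
If $2r\geq n-a$, this gives $\alpha(d+n)\leq a+2r-(n-a)\leq n$, contrary to our assumption. Hence $2r<n-a$. In particular, $a<n$, so that $E\leq b+n-1$ and $r\geq1$.

Let $j=n-a-2r-1\geq0$. Then $d+n+j+1=2E$, and so
\[
\alpha(d+n+j+1)=\alpha(E),\qquad \alpha(d+n+j)-n+j+2=\alpha(E-1)-a-(2r-2).
\]
Thus Proposition~\ref{proposition:inequality} is the displayed inequality of condition (2).

Since $\alpha(E-2^{\nu(E)})<a$, the minimality of $E$ implies that $E-2^{\nu(E)}<a+b$. Therefore $j<n-a-r=E-a-b<2^{\nu(E)}$. By \eqref{eq:subtract} with $F=2E$, we conclude that
\[
\alpha(d+n+j)=\alpha(d+n)+\alpha(j)>n.
\]
So condition (2) holds.
\end{proof}

\end{document}
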